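\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{introTheorem}{Theorem}
\renewcommand{\theintroTheorem}{\Alph{introTheorem}}
\newtheorem{introProp}[introTheorem]{Proposition}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
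\newcommand{\cD}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}_{\mathbb{C}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Strong Monodromy Conjecture by rescaling arcs]{The Strong Monodromy Conjecture for a class of homogeneous polynomials, by rescaling arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a homogeneous polynomial, not necessarily reduced, whose reduced projective hypersurface has at worst quasi-homogeneous isolated singularities. Bath and Veys proved the motivic Strong Monodromy Conjecture for such $f$ in three variables. We give a short and elementary proof, valid in any number of variables. It rests on rescaling arcs by weights that are allowed to be negative, and it uses no resolution of singularities, no classification of curves, and no previously known case of the conjecture.
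\end{abstract}

\maketitle

\section{Introduction}

Let $f \in R = \CC[x_1,\dots,x_n]$ be nonconstant. Two finite sets of negative rational numbers measure the singularities of $f$. One consists of the roots of the Bernstein--Sato polynomial $b_f(s)$ and is defined through differential operators. The other consists of the poles of the motivic zeta function $Z_f^{\mot}(s)$ of Denef and Loeser \cite{DL98} and is defined through arcs. The Strong Monodromy Conjecture predicts that the second set lies in the first. Its local version predicts the same for a germ of $f$.

The conjecture is known in two variables \cite{Loeser,Blanco}, for semi-quasi-homogeneous isolated singularities \cite{BBV}, and, by recent work, for hyperplane arrangements \cite{DY,Wu}. Bath and Veys \cite[Theorem A]{BV} proved it for homogeneous $f$ in three variables whose reduced projective curve has only quasi-homogeneous singularities. They reduce to the candidate pole $-3/\deg f$ by means of the two-variable case, and decide when it is a root by means of a theorem of Walther \cite{Walther}. They then classify the exceptional curves and show, on an embedded resolution, that a residue vanishes. M.~Saito \cite{Saito} found a shorter argument for reduced curves and the topological zeta function. It relies on the degeneration of the pole order spectral sequence, the formula for Newton non-degenerate polynomials, and again the two-variable case. For the topological zeta function he also treats $n \geq 4$ when the isolated singularities are homogeneous.

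We give a proof that needs none of these tools. It does not depend on the dimension, so we state the result for all $n$. The case $n=3$ is the theorem of Bath and Veys; for $n \geq 4$ the statement appears to be new.

\begin{restatable}{introTheorem}{thmMain}\label{thm-main}
Let $n \geq 2$, let $f \in R \setminus \CC$ be homogeneous, and let $D_{\red} \subset \PP^{n-1}$ be the reduced hypersurface it defines. If every singular point of $D_{\red}$ is isolated and quasi-homogeneous, then the Strong Monodromy Conjecture holds for $f$, both globally and locally at $0$.
\end{restatable}

\begin{convention}
Polynomials may have repeated factors, and $f_{\red}$ is the product of the distinct irreducible factors of $f$. For $w \in \CC^n$ we put $\tr w = w_1+\dots+w_n$. We call $f$ \emph{$w$-homogeneous of degree $N$} if $w \cdot \alpha = N$ for each monomial $x^\alpha$ of $f$, and \emph{quasi-homogeneous} if this holds for some $w \in \ZZ_{>0}^n$ and $N>0$.
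\end{convention}

To describe the method, put $\OO = \CC[[t]]$ and $T = \LL^{-s}$. The motivic zeta function is the integral of $T^{\ord f}$ over the space $\OO^n$ of arcs. Write $Z_f(C)$ for the same integral over a cylinder $C \subset \OO^n$, and $\cA_f$ for the ring of rational series whose denominators come from roots of $b_f(s)$; see Section \ref{sec-background}. For $w \in \ZZ^n$, let $t^w$ be the operation that multiplies the $i$-th coordinate of an arc by $t^{w_i}$.

Call $w \in \ZZ^n$ a \emph{good weight} for $f$ if $\tr w>0$, if $f$ is $w$-homogeneous of some degree $N>0$, and if $b_f(-\tr w/N)=0$. The entries of $w$ may be negative. A single change of variables gives the following criterion.

\begin{restatable}{introProp}{propCriterion}\label{prop-criterion}
Suppose that $f \in R \setminus \CC$ has a good weight, and that
\[
Z_f(\OO^n \setminus t^k\OO^n) \in \cA_f \quad \text{for all } k \in \ZZ_{\geq 0}^n.
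\]
Then $Z_f(t^k\OO^n) \in \cA_f$ for all $k \in \ZZ_{\geq 0}^n$.
\end{restatable}

Two things remain to be done.
\begin{enumerate}[label=\emph{Step} \arabic*.]
\item Find a good weight.
\item Control the integrals over the sets $\OO^n \setminus t^k\OO^n$, which stay away from the zero arc.
\end{enumerate}

\bigskip

Let $f$ be as in Theorem \ref{thm-main}, of degree $d$. If $-n/d$ is a root of $b_f(s)$, then $(1,\dots,1)$ is a good weight. If not, then $f$ is killed by a linear vector field of nonzero trace. This dichotomy is due to Bath and Veys, and we prove it directly. Our new observation is that such a vector field lets one move the weight until $\tr w/N = 1$. Since $-1$ is always a root, the resulting weight is good, and there is no candidate pole $-n/d$ left to cancel. The same argument applies to the local equations of the hypersurface.

\begin{restatable}{introTheorem}{thmWeights}\label{thm-weights}
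Let $f \in R \setminus \CC$, and suppose that either
\begin{enumerate}[label=(\Roman*)]
\item $f$ is quasi-homogeneous and $\{f_{\red}=0\}$ is smooth outside the origin, or
\item $f$ satisfies the hypotheses of Theorem \ref{thm-main}.
\end{enumerate}
Then $f$ has a good weight after a polynomial change of coordinates fixing the origin. In case (II) the change can be taken linear.
\end{restatable}

\bigskip

For Step 2, homogeneity turns each integral into a finite sum of integrals over cylinders in the affine charts of $\PP^{n-1}$. These are covered by the next result. It follows from Hensel's lemma and a second use of Proposition \ref{prop-criterion} and Theorem \ref{thm-weights}.

\begin{restatable}{introProp}{propLocal}\label{prop-local}
Let $g \in R$ be nonzero. If every singular point of $\{g_{\red}=0\} \subset \CC^n$ is isolated and quasi-homogeneous, then $Z_g(C) \in \cA_g$ for every cylinder $C \subset \OO^n$.
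\end{restatable}

\bigskip

Section \ref{sec-background} fixes the definitions and proves Proposition \ref{prop-criterion}. Section \ref{sec-weights} proves Theorem \ref{thm-weights}, and Section \ref{sec-proofs} proves Proposition \ref{prop-local} and Theorem \ref{thm-main}. Apart from textbook commutative algebra, we quote only the basic facts in Remark \ref{rmk-bfacts}.

\section{Bernstein--Sato polynomials, cylinders, and zeta functions}\label{sec-background}

We recall the two sides of the conjecture and then prove the criterion. In this section $f \in R$ is any nonzero polynomial.

\subsection{Bernstein--Sato polynomials}

Let $\cD$ be the Weyl algebra of $R$. It acts on $R[s,1/f]f^s$ by the chain rule.

\begin{define}
The \emph{Bernstein--Sato polynomial} $b_f(s)$ is the monic polynomial of least degree with $b_f(s)f^s \in \cD[s] f^{s+1}$. Using germs of differential operators at $p \in \CC^n$ instead gives the local polynomial $b_{f,p}(s)$.
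\end{define}

\begin{remark}\label{rmk-bfacts}
The following facts are classical; see \cite{WaltherSurvey} for a survey.
\begin{enumerate}[label=(\alph*)]
\item $b_f(s)$ is the least common multiple of the $b_{f,p}(s)$. If $f$ is quasi-homogeneous, then $b_f(s)=b_{f,0}(s)$.
\item $b_{f,p}(s)$ is unaffected by analytic changes of coordinates, by multiplying $f$ by a unit, and by adding variables on which $f$ does not depend.
\item $b_{x^m}(s) = \prod_{j=1}^m (s+j/m)$. So, by (a) and (b), if $f$ has an irreducible factor of multiplicity $m$, then $-1/m$ and $-1$ are roots of $b_f(s)$.
\end{enumerate}
\end{remark}

\subsection{The zeta function of a cylinder}

Let $\M = K_0(\mathrm{Var}_{\CC})[\LL^{-1}]$, where $\LL$ is the class of the affine line. The elements of $\OO^n$ are called \emph{arcs}, and points of $\CC^n$ are regarded as constant arcs. We write $\ord$ for the order in $t$. The order of a vector is the least order of its entries.

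A \emph{cylinder of level $\ell$} is the preimage $C \subset \OO^n$ of a constructible set $\overline{C} \subset (\OO/t^\ell)^n = \CC^{n\ell}$. Its \emph{measure} $\mu(C) = [\overline{C}]\LL^{-n\ell} \in \M$ does not depend on the choice of $\ell$. Cylinders form a Boolean algebra on which $\mu$ is finitely additive.

\begin{define}
For a cylinder $C$, put
\[
Z_f(C) = \sum_{m \geq 0} \mu\big(\{\gamma \in C \mid \ord f(\gamma) = m\}\big)\, T^m \in \M[[T]].
\]
With $T=\LL^{-s}$, and up to a normalizing power of $\LL$, the \emph{motivic zeta function} $Z_f^{\mot}(s)$ is $Z_f(\OO^n)$ and its local version $Z_{f,0}^{\mot}(s)$ is $Z_f(t\OO^n)$.
\end{define}

\begin{remark}\label{rmk-changes}
We use two kinds of change of variables.
\begin{enumerate}[label=(\alph*)]
\item An algebraic automorphism of an open set $U \subset \CC^n$ acts on the arcs with $\gamma(0) \in U$. An analytic isomorphism of germs $(\CC^n,p) \to (\CC^n,0)$ takes the arcs with $\gamma(0)=p$ to those with $\gamma(0)=0$. Modulo each $t^\ell$ these maps are isomorphisms of varieties, so they preserve cylinders and their measures.
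\item Multiplying one coordinate by $t$ shifts its coefficients and sets the first to zero, so it multiplies measures by $\LL^{-1}$. Composing such maps and their inverses, we see that if $w \in \ZZ^n$ and $C$ is a cylinder with $t^wC \subset \OO^n$, then $t^wC$ is a cylinder of measure $\LL^{-\tr w}\mu(C)$. If $f$ is $w$-homogeneous of degree $N \geq 0$, then $f(t^w\gamma)=t^Nf(\gamma)$, and therefore
\begin{equation}\label{eqn-scaling}
Z_f(t^wC) = \LL^{-\tr w}\,T^N Z_f(C).
\end{equation}
\end{enumerate}
\end{remark}

\subsection{The conjecture and a criterion}

Define the subring
\[
\cA_f = \M[T]\left[\frac{1}{1-\LL^{-\nu}T^N} \;\middle|\; \nu,N \in \ZZ_{>0},\ b_f(-\nu/N)=0\right] \subset \M[[T]],
\]
and define $\cA_{f,0}$ in the same way from $b_{f,0}(s)$.

\begin{conjecture}[Strong Monodromy Conjecture]
For $f \in R \setminus \CC$ with $f(0)=0$, one has $Z_f(\OO^n) \in \cA_f$ (global version) and $Z_f(t\OO^n) \in \cA_{f,0}$ (local version at $0$).
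\end{conjecture}

Since $\M$ is not a domain, the word ``pole'' requires a convention, and \cite{BV} follows \cite[Section 4]{RV}. The formulation above implies that poles are roots under any convention: it presents the zeta function with a denominator all of whose factors correspond to roots.

\propCriterion*

\begin{proof}
By hypothesis, all the series $Z_f(t^k\OO^n)$ are congruent to $Z_f(\OO^n)$ modulo the additive subgroup $\cA_f$. So it is enough to show that one of them lies in $\cA_f$. Let $w$ be a good weight, let $N$ be the corresponding degree of $f$, and choose $k$ such that $k$ and $k+w$ both have nonnegative entries. By \eqref{eqn-scaling},
\[
(1-\LL^{-\tr w}T^N)\, Z_f(t^k\OO^n) = Z_f(t^k\OO^n) - Z_f(t^{k+w}\OO^n) \in \cA_f.
\]
The factor $1-\LL^{-\tr w}T^N$ is a unit of $\cA_f$, because $w$ is good.
\end{proof}

\section{Concerning good weights}\label{sec-weights}

This section proves Theorem \ref{thm-weights}. We first show that the operators killing $f^s$ are generated by derivations, and then apply them to the delta function. Let $\mm \subset R$ be the ideal of the origin.

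\subsection{Quasi-homogeneous singularities and a lemma}

A singular point of a reduced hypersurface is \emph{quasi-homogeneous} if, in some analytic coordinates centered there, the hypersurface has a quasi-homogeneous polynomial $h$ as a reduced equation.

\begin{remark}\label{rmk-localform}
Suppose that $\{g_{\red}=0\}$ has a quasi-homogeneous isolated singularity at $p$. Then, in such coordinates, $g$ is a unit times a polynomial as in case (I) of Theorem \ref{thm-weights}. Indeed, let $h=h_1\cdots h_r$ be the factorization into irreducible germs. Taking parts of lowest weighted degree writes $h$ as a product of $r$ quasi-homogeneous polynomials, all for the same weights. By unique factorization these are the $h_j$, up to units and order, so $g$ is a unit times a product of their powers. Finally, the singular locus of $\{h=0\}$ is stable under the weighted action of $\CC^\times$ and has $0$ as an isolated point, so it equals $\{0\}$.
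\end{remark}

The next lemma is a case of the theorem of Huneke \cite{Huneke} and Valla \cite{Valla} that $d$-sequences generate ideals of linear type. We include a short proof, in the manner of \cite{Raghavan}. A \emph{form} is an element of $R[\xi_1,\dots,\xi_n]$ that is homogeneous in $\xi$.

\begin{lemma}\label{lem-linear}
Let $a=(a_1,\dots,a_n) \in R^n$, and put $J_j=(a_1,\dots,a_j)$ and $J_0=0$. Assume that
\begin{enumerate}[label=(\roman*)]
\item multiplication by $a_j$ is injective on $R/J_{j-1}$ for $1 \leq j<n$;
\item if $c \in R$ and $ca_n^k \in J_{n-1}$ for some $k \geq 1$, then $ca_n \in J_{n-1}$.
\end{enumerate}
Then every form $F$ with $F(a)=0$ lies in the ideal $L$ generated by the linear forms vanishing at $a$.
\end{lemma}

\begin{proof}
Put $L_j = L+(\xi_1,\dots,\xi_j)$. We show that for every form $F$ of degree $k \geq 1$ and every $0 \leq j<n$,
\[
F(a) \in J_j \implies F \in L_j.
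\]
The case $j=0$ is the lemma. We use induction on $k$ and, for fixed $k$, descending induction on $j$.

If $k=1$, write $F(a)=\sum_{i \leq j}c_ia_i$; then $F-\sum_{i\leq j}c_i\xi_i \in L$. Let $k \geq 2$. If $j=n-1$, the coefficient $c$ of $\xi_n^k$ in $F$ satisfies $ca_n^k \in J_{n-1}$. By (ii) and the case $k=1$ we get $c\,\xi_n \in L_{n-1}$, and so $F \in L_{n-1}$. If $j<n-1$, we already know that $F \in L_{j+1}$, so $F \equiv \xi_{j+1}G$ modulo $L_j$ for a form $G$ of degree $k-1$. Then $a_{j+1}G(a) \in J_j$, so $G(a) \in J_j$ by (i). Hence $G \in L_j$, and $F \in L_j$.
\end{proof}

\subsection{The annihilator of $f^s$}

In \cite{BV} the following statement is drawn, in case (II), from Walther's general theorem \cite[Theorem 3.26]{Walther}. We prove it directly. For reduced $f$, the linear type property verified in the proof is in \cite{Nejad}. The passage from linear type to annihilators is standard; compare \cite{CN}.

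\begin{proposition}\label{prop-ann}
Let $f$ be as in Theorem \ref{thm-weights}. Every $Q \in \cD$ with $Qf^s=0$ lies in the left ideal generated by the derivations $\theta$ of $R$ with $\theta f=0$.
\end{proposition}

\begin{proof}
Factor $f=\prod_j f_j^{m_j}$ into irreducibles and put
\[
a = f_{\red}\,\frac{\nabla f}{f} = \sum_j m_j \frac{f_{\red}}{f_j}\,\nabla f_j \in R^n.
\]
The $a_i$ are homogeneous for the given grading, and Euler's relation shows that $f_{\red} \in (a_1,\dots,a_n)$. At a smooth point of $\{f_{\red}=0\}$ exactly one term of the sum is nonzero. So all common zeros of the $a_i$ are singular points of $\{f_{\red}=0\}$.

We claim that Lemma \ref{lem-linear} applies to $a$, in suitable linear coordinates. If some $a_i$ is a nonzero constant, we number it first and the claim is trivial. So assume that all $a_i \in \mm$. Recall that $r$ homogeneous elements of $\mm$ whose zero set has codimension $r$ form a regular sequence and generate an ideal without embedded primes \cite[\S 17]{Matsumura}. This settles case (I), where $a_1,\dots,a_n$ is a regular sequence.

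In case (II), let $d=\deg f$, and choose a point $p \neq 0$ on each of the finitely many lines over the singular points of $D_{\red}$. By Remark \ref{rmk-localform}, there are analytic coordinates $(y_1,\dots,y_{n-1},z)$ near $p$ in which $f=z^dg(y)$, with $z(p) \neq 0$ and $g$ quasi-homogeneous; here a $d$-th root of the unit has been absorbed into $z$. Let $E_g$ be the weighted Euler field in $y$ with $E_g\,g=g$. The vector field $\frac1d z\partial_z-E_g$ kills $f$ and does not vanish at $p$. Writing it as $\sum_i \zeta_i\partial_i$, we obtain a relation of analytic germs at $p$:
\begin{equation}\label{eqn-syzygy}
\zeta_1a_1+\dots+\zeta_na_n=0, \qquad \zeta(p) \neq 0.
\end{equation}
Make a general linear change of coordinates. Then $\zeta_n(p) \neq 0$ for each chosen $p$. Moreover $a_1,\dots,a_{n-1}$ become general members of a linear system on $\PP^{n-1}$ with finite base locus, so they cut out finitely many lines in $\CC^n$. Hence (i) holds, and each primary component $\mathfrak{q}$ of $J_{n-1}$ belongs to one of these lines. If $a_n$ does not vanish on that line, it is a nonzerodivisor modulo $\mathfrak{q}$. If it does, the line contains one of our points $p$. Then \eqref{eqn-syzygy} and the faithful flatness of the analytic local ring over the algebraic one give $\varphi a_n \in J_{n-1}$ for some $\varphi \in R$ with $\varphi(p) \neq 0$, so $a_n \in \mathfrak{q}$. In both cases $ca_n^k \in \mathfrak{q}$ implies $ca_n \in \mathfrak{q}$. This proves (ii), and the claim.

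Now let $Q \neq 0$ kill $f^s$, and let $k$ be its order and $F$ its principal symbol. The coefficient of $s^k$ in $f^{-s}Qf^s$ is $f_{\red}^{-k}F(a)$, so $F(a)=0$. By Lemma \ref{lem-linear}, $F=\sum_j G_j\lambda_j$, where the $G_j$ are forms of degree $k-1$ and the $\lambda_j$ are linear forms vanishing at $a$. Each $\lambda_j$ is the symbol of a derivation $\theta_j$ killing $f$. If $Q_j \in \cD$ has symbol $G_j$, then $Q-\sum_j Q_j\theta_j$ kills $f^s$ and has order less than $k$. We conclude by induction on the order.
\end{proof}

\subsection{Finding a good weight}

The first half of the proof below is the argument of \cite[Section 3]{BV}, which refines \cite[Theorem 5.13]{Walther}. The passage to eigenvalues is as in \cite[Lemma 1]{Saito}. For a derivation $\theta=\sum_i\theta_i\partial_i$ we write $\dv\theta=\sum_i\partial_i(\theta_i)$.

\thmWeights*

\begin{proof}
Let $f$ be $v$-homogeneous of degree $d$, where $v \in \ZZ_{>0}^n$, and $v=(1,\dots,1)$ in case (II). Put $s_0=-\tr v/d$. If $b_f(s_0)=0$, then $v$ is a good weight. So assume $b_f(s_0) \neq 0$.

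We first find a derivation $\theta$ with $\theta f=0$ and $(\dv\theta)(0) \neq 0$. Let $\delta \neq 0$ be the class of $1$ in $\cD/\cD\mm$. Any derivation can be written in $\cD$ as $\theta=\sum_i\partial_i\cdot\theta_i-\dv\theta$, so
\begin{equation}\label{eqn-delta}
\theta\delta=\sum_i\theta_i(0)\,\partial_i\delta-(\dv\theta)(0)\,\delta.
\end{equation}
In particular $E=\frac1d\sum_i v_ix_i\partial_i$ satisfies $E\delta=s_0\delta$, as well as $Ef^s=sf^s$. Write $b_f(s)f^s=\sum_j s^jP_jf^{s+1}$ with $P_j \in \cD$. The operator
\[
Q=b_f(E)-\sum_j P_j\,f\,E^j
\]
kills $f^s$. On the other hand $f\delta=0$, so $Q\delta=b_f(s_0)\delta \neq 0$. By Proposition \ref{prop-ann}, some derivation $\theta$ has $\theta f=0$ and $\theta\delta \neq 0$. By \eqref{eqn-delta}, either $(\dv\theta)(0) \neq 0$ or some $\theta_i(0) \neq 0$. In the second case we replace $\theta$ by $x_i\theta$, whose divergence at $0$ is $\theta_i(0)$.

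The part of $\theta$ of $v$-degree zero still kills $f$ and has the same divergence at $0$. So we may assume that $\theta$ preserves the graded pieces of $R$, which are finite-dimensional. Choose $v$-homogeneous generalized eigenvectors $y_1,\dots,y_n \in \mm$ of $\theta$ that form a basis of $\mm/\mm^2$. They generate the graded algebra $R$, so they are coordinates, and in case (II) they are linear. Let $v'$ be the vector of their degrees and $u \in \CC^n$ the vector of their eigenvalues. Computing the trace of $\theta$ on $\mm/\mm^2$ gives
\[
\tr u=(\dv\theta)(0) \neq 0.
\]
By the Leibniz rule, $y^\alpha$ is a generalized eigenvector with eigenvalue $u\cdot\alpha$. Since $\theta f=0$, every monomial $y^\alpha$ of $f$ has $u\cdot\alpha=0$. Therefore the system of linear equations
\[
\tr w=1, \qquad w\cdot\alpha=1 \quad \text{for every monomial $y^\alpha$ of $f$}
\]
has the solution $w=v'/d+cu$ for a suitable $c \in \CC$. The system has integer coefficients, so it also has a rational solution. Clearing denominators gives $w \in \ZZ^n$ for which $f$ is $w$-homogeneous of degree $N=\tr w>0$. As $b_f(-1)=0$, this weight is good.
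\end{proof}

\section{Proposition \ref{prop-local} and Theorem \ref{thm-main}}\label{sec-proofs}

It remains to carry out Step 2. We treat cylinders that avoid the singular points, then arbitrary cylinders, and finally the cone.

\subsection{Cylinders avoiding the singular points}

The next lemma is the usual argument with Hensel's lemma; compare \cite[Lemma 4.1]{DL99}. Arcs of $C$ may pass through singular points. Only the constant arcs at those points are excluded.

\begin{lemma}\label{lem-hensel}
Let $g \in R$ be nonzero, and suppose that the singular locus $\Sigma$ of $\{g_{\red}=0\}$ is finite. If a cylinder $C$ contains no constant arc $p \in \Sigma$, then $Z_g(C) \in \cA_g$.
\end{lemma}

\begin{proof}
We may assume that $g$ is nonconstant. Factor $g=\prod_j g_j^{m_j}$ into irreducibles and put $h=\prod_j g_j$. If $C$ has level $\ell$, then $\ord(\gamma-p)<\ell$ for all $\gamma \in C$ and $p \in \Sigma$. By the Nullstellensatz, the ideal $(h,\partial_1h,\dots,\partial_nh)$ contains a power of the product of the maximal ideals of the points of $\Sigma$. So there is an integer $c$ with
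\[
\min\{\ord h(\gamma),\ \ord\nabla h(\gamma)\} \leq c \quad \text{for all } \gamma \in C.
\]

The arcs of $C$ along which every $g_j$ has order at most $c$ contribute a polynomial to $Z_g(C)$. Suppose instead that $\ord g_j(\gamma)>c$. Then $\ord\nabla h(\gamma) \leq c$. Since $\nabla h \equiv (h/g_j)\nabla g_j$ modulo $g_j$, the vector $\nabla g_j$ and all $g_i$ with $i \neq j$ have order at most $c$ along $\gamma$. After cutting $C$ into finitely many cylinders, we may thus assume that
\[
\ord\nabla g_j=e \quad\text{and}\quad \ord g=m_j\ord g_j+e' \quad \text{on } C,
\]
for one index $j$ and constants $e,e'$.

Put $C_r=\{\gamma \in C \mid \ord g_j(\gamma) \geq r\}$. Take $r>2e$ so large that $C$ has level $q=r-e$. For $\gamma \in C$ and $\eta \in \OO^n$, Taylor's formula gives
\[
g_j(\gamma+t^q\eta) \equiv g_j(\gamma)+t^q\,\nabla g_j(\gamma)\cdot\eta(0) \pmod{t^{r+1}},
\]
and $t^q\nabla g_j(\gamma)$ has order exactly $r$. So $C_r$ has level $q$, and $C_{r+1}$ is cut out of $C_r$ by one affine-linear equation in the coefficient vector of $t^q$, with nowhere vanishing linear part. Solving this equation piecewise for one coordinate gives $\mu(C_{r+1})=\LL^{-1}\mu(C_r)$. Hence
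\[
Z_g(C)=\sum_{r \geq 0}\big(\mu(C_r)-\mu(C_{r+1})\big)\,T^{m_jr+e'}
\]
is a polynomial plus a geometric series with ratio $\LL^{-1}T^{m_j}$. It lies in $\cA_g$ by Remark \ref{rmk-bfacts}(c).
\end{proof}

\subsection{Proposition \ref{prop-local}}

A good weight takes care of the constant arcs excluded above.

\propLocal*

\begin{proof}
Suppose first that $g$ is as in case (I) of Theorem \ref{thm-weights}. By that theorem and Remark \ref{rmk-changes}(a), we may assume that $g$ has a good weight. Lemma \ref{lem-hensel} proves the assertion for all cylinders not containing the zero arc. These include the sets $\OO^n \setminus t^k\OO^n$, so $Z_g(\OO^n) \in \cA_g$ by Proposition \ref{prop-criterion}. Taking complements gives the assertion for the cylinders that do contain the zero arc.

In general, let $\Sigma$ be the finite singular locus of $\{g_{\red}=0\}$. Lemma \ref{lem-hensel} handles the arcs of $C$ with $\gamma(0) \notin \Sigma$. So we may assume that $\gamma(0)=p$ on $C$, for a single $p \in \Sigma$. By Remark \ref{rmk-localform}, in analytic coordinates at $p$ the germ of $g$ is a unit times a polynomial $g'$ as in case (I). By Remark \ref{rmk-changes}(a), $Z_g(C)=Z_{g'}(C')$ for some cylinder $C'$, and we have just shown that this lies in $\cA_{g'}$. Finally $\cA_{g'} \subset \cA_g$, since $b_{g'}(s)=b_{g',0}(s)=b_{g,p}(s)$ divides $b_g(s)$.
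\end{proof}

\subsection{Theorem \ref{thm-main}}

We now pass from the affine charts to the cone.

\thmMain*

\begin{proof}
Let $d=\deg f$. By Theorem \ref{thm-weights}, we may choose linear coordinates in which $f$ has a good weight. Since $\cA_f=\cA_{f,0}$, both assertions follow from Proposition \ref{prop-criterion} once we show that $Z_f(C) \in \cA_f$ for $C=\OO^n \setminus t^k\OO^n$ and every $k \in \ZZ_{\geq 0}^n$.

Sort the arcs $\gamma \in C$ by their order $j$ and by the first index $i$ with $\ord\gamma_i=j$. As $j<\max\{k_1,\dots,k_n\}$, this cuts $C$ into finitely many cylinders. Each of them is defined by conditions on the orders of the coordinates, so it is stable under multiplication by $\OO^\times$. Consider one piece, and list its $i$-th coordinate last. It then has the form
\[
\{\,t^j\,(z\eta,\,z) \mid \eta \in C',\ z \in \OO^\times\}
\]
for a cylinder $C' \subset \OO^{n-1}$. On it $\ord f=jd+\ord g(\eta)$, where $g=f|_{x_i=1}$. We apply \eqref{eqn-scaling}, and then Remark \ref{rmk-changes}(a) for the automorphism $(y,z) \mapsto (zy,z)$ of $\CC^{n-1}\times\CC^\times$. The contribution of our piece to $Z_f(C)$ is thus
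\[
\LL^{-jn}\,T^{jd}\,(1-\LL^{-1})\,Z_g(C').
\]
Now $\{g_{\red}=0\}$ is an affine chart of $D_{\red}$, so $Z_g(C') \in \cA_g$ by Proposition \ref{prop-local}. Also $f(zy,z)=z^dg(y)$, so $b_g(s)$ divides $b_f(s)$ by Remark \ref{rmk-bfacts}. Hence $\cA_g \subset \cA_f$, and $Z_f(C) \in \cA_f$.
\end{proof}

\begin{example}
Let $f=y^5-x^3z^2$. On the resolution used in \cite[Section 5]{BV}, the number $-3/5$ is a candidate pole of order two, and it has to be cancelled. In our argument it never appears. The derivation $2x\partial_x-3z\partial_z$ kills $f$ and has trace $-1$. It leads to the good weight
\[
w=(1,1,1)-2\,(2,0,-3)=(-3,1,7), \qquad N=\tr w=5.
\]
The two singular points, $y^5-x^3$ and $y^5-z^2$, have their usual weights as good weights. So the proof produces only denominators corresponding to $-1$, $-8/15$ and $-7/10$.
\end{example}

\begin{remark}
The proof gives a meaning to the trace condition of \cite{BV} on the side of arcs. If $u \in \ZZ^n$ and $\sum_i u_ix_i\partial_i$ kills $f$, then $t^u$ preserves $f$ and multiplies the measure by $\LL^{-\tr u}$. So the trace is nonzero exactly when this symmetry of $f$ changes volumes.

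The method locates the poles, but it does not compare their orders with the multiplicities of the roots. For partial results on that stronger question, see \cite{BV} and \cite[Theorem 4]{Saito}.
\end{remark}

\end{document}
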